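\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\pk}{\mathbb{P}^k}
\newcommand{\pN}{\mathbb{P}^N}
\newcommand{\Hd}{\mathcal{H}_d}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\Cp}{\mathscr{C}_p}
\newcommand{\Cpk}{\mathscr{C}_{k-p+1}}
\newcommand{\ompk}{\omega^{k-p+1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Prob}{\mathbf{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title[Random Green currents]{Random Green Currents on $\mathbb{P}^k$:\\ a Short Proof and the Sharp Moment Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bayraktar's theorem on the Green currents of random compositions of holomorphic endomorphisms of $\pk$. One telescoping series of smooth forms gives convergence and H\"older continuity of the super-potentials in all bidegrees. The H\"older assertion is proved as stated. The convergence assertion was stated for an arbitrary distribution, and we show that it is false in that generality. We prove it under a $\log\log$ moment condition on the distance to the degenerate maps, and we show that this moment condition cannot be weakened.
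\end{abstract}

\maketitle

\section{Introduction}

Let $\omega$ be the Fubini--Study form of volume one on $\pk$. For a holomorphic endomorphism $f$ of algebraic degree $d\geq2$ and $1\leq p\leq k$, the forms $d^{-pn}(f^n)^*\omega^p$ converge to the Green currents of $f$ \cite{HP,FS}. These currents have H\"older continuous super-potentials \cite[Theorem 5.4.1]{DS09}. This note is about the same statements when a new map is drawn at each step.

Fix $k\geq1$ and $d\geq2$. Let $\pN$ be the projective space of $(k+1)$-tuples of homogeneous polynomials of degree $d$ in $k+1$ variables, with its Fubini--Study distance. The tuples with a common zero in $\pk$ form a closed set $\M$, and $\Hd:=\pN\setminus\M$ is the set of holomorphic endomorphisms of degree $d$. Let $m$ be a Borel probability measure on $\pN$ with $m(\M)=0$. We give $\Omega:=(\pN)^{\mathbb N}$ the measure $\Prob:=m^{\otimes\mathbb N}$ and write $\theta$ for the shift. For $\lambda=(f_0,f_1,\dots)\in\Hd^{\mathbb N}$ put
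$$F_{\lambda,0}:=\mathrm{id},\qquad F_{\lambda,n}:=f_{n-1}\circ\dots\circ f_0 .$$

\begin{thm}\label{th}
Suppose that
\begin{equation}\label{loglog}
\int_{\pN}\log\big(1+|\log\dist(f,\M)|\big)\,dm(f)<\infty .
\end{equation}
Then there is a Borel set $\A\subset\Hd^{\mathbb N}$ with $\theta(\A)=\A$ and $\Prob(\A)=1$ that has the following property. For $\lambda\in\A$ and $1\leq p\leq k$, the forms $d^{-pn}F_{\lambda,n}^*\omega^p$ converge to a positive closed $(p,p)$ current $T_p(\lambda)$ with continuous super-potentials, and
\begin{equation}\label{inv}
f_0^*\,T_p(\theta\lambda)=d^p\,T_p(\lambda).
\end{equation}
If $\log\dist(\cdot,\M)\in L^1(m)$, which implies \eqref{loglog}, then almost surely the super-potentials of $T_p(\lambda)$ are H\"older continuous, with an exponent independent of $\lambda$.
\end{thm}

This is the main theorem of Bayraktar \cite[Theorem 1.1]{B1}, except that convergence is asserted there without hypothesis \eqref{loglog}. We do not prove that unconditional assertion, because it is false.

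\begin{thm}\label{counter}
Let $\xi$ be a symmetric real random variable with $\mathbf E\log(1+|\xi|)=\infty$, and let $m$ be the law of the holomorphic map
$$[z_0:\dots:z_k]\mapsto[e^{\xi}z_0^d:z_1^d:\dots:z_k^d].$$
Then, almost surely, the sequence $d^{-pn}F_{\lambda,n}^*\omega^p$ diverges for every $1\leq p\leq k$.
\end{thm}

For these maps $|\log\dist(\cdot,\M)|=|\xi|+O(1)$, and $|\xi|$ may have any law with infinite logarithmic moment. So no weaker condition on the order of magnitude of $\dist(\cdot,\M)$ can replace \eqref{loglog}.

The proof in \cite{B1} starts from the claim that almost surely $\dist(f_n,\M)\geq e^{-\epsilon n}$ for all large $n$. By the Borel--Cantelli lemmas, this event has probability one if $\log\dist(\cdot,\M)\in L^1(m)$ and probability zero otherwise. Theorem \ref{th} therefore includes every distribution to which that proof applies. A corrigendum \cite{B2} exists. We have not seen its text, and we claim no priority for noticing that some hypothesis is needed. Indeed, \cite[Theorem 1.1]{B3} quotes the result under conditions that hold almost surely exactly in the integrable case.

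Random and non-autonomous Green currents were studied earlier in \cite{FW,Pe}. The closest work is that of de Th\'elin \cite{dT}, who proved convergence and invariance in all bidegrees when $\log\dist(\cdot,\M)$ is integrable. We know of two routes to H\"older continuity. The one in \cite{B1} uses the calculus of super-potentials under pull-back. The other shows that $T_1(\lambda)$ has H\"older potentials \cite[\S2.1]{B3}, forms its Bedford--Taylor powers, and applies a theorem on wedge products of currents with H\"older super-potentials (\cite[Proposition 3.4.2]{DS10}, see also \cite{DN}). In these papers the potentials of a single map are controlled by a singular integral kernel for $dd^c$ and a \L ojasiewicz-type inequality.

Our proof of Theorem \ref{th} uses none of these tools. We write the difference of two consecutive forms as $dd^cV_n$, where $V_n$ is an explicit smooth form. Then $V_n$ is small against every positive closed current of mass one, for cohomological reasons, and its $\mathscr C^1$ norm grows at most exponentially, by the chain rule. The theorem follows from these two bounds.

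The ingredients are classical, and the simplification lies in applying them directly to $V_n$. The potential given by a homogeneous lift comes from \cite{HP,FS}. The factorization that defines $V_n$ is standard in Monge--Amp\`ere theory \cite{BT}, and a similar mass bound appears in \cite{dT}. Getting a H\"older estimate by balancing decay against Lipschitz growth is a well-known device, see \cite[Lemma 5.4.2]{DS09} and, for random dynamics, \cite[\S6]{CD}. Lemma \ref{dist} is an easy relative of the condition number theorems of Eckart--Young and Shub--Smale \cite{BCSS}.

\section{Background}

\subsection{Currents and super-potentials}\label{sp}
Let $\pi:\mathbb C^{k+1}\setminus\{0\}\to\pk$ be the projection, and normalize $d^c$ so that $\pi^*\omega=dd^c\log|z|$. Let $\Cp$ be the weakly compact set of (strongly) positive closed $(p,p)$ currents $S$ with $\la S,\omega^{k-p}\ra=1$. If $f\in\Hd$, the pull-back of smooth forms extends to a continuous map $d^{-p}f^*:\Cp\to\Cp$ \cite{DS07}. This is the meaning of $f_0^*$ in \eqref{inv}.

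We need only the definition of super-potentials \cite[\S3.1]{DS09}. A smooth $R\in\Cpk$ can be written as $R=\ompk+dd^cU_R$, with $U_R$ smooth and real and $\la\omega^p,U_R\ra=0$. The super-potential of mean zero of $S\in\Cp$ is given on such $R$ by
$$\U_S(R):=\la S,U_R\ra .$$
For arbitrary $R\in\Cpk$, the value $\U_S(R)$ is the limit of the values on certain smooth forms in $\Cpk$ that converge to $R$ \cite[Proposition 3.1.6]{DS09}. Hence a continuous function on $\Cpk$ that equals $\U_S$ on smooth forms equals $\U_S$ everywhere. The other super-potentials of $S$ differ from $\U_S$ by constants.

For a smooth form $\Phi$ on $\pk$, let $\|\Phi\|_{\mathscr C^1}$ be the maximum, on the unit sphere of $\mathbb C^{k+1}$, of the moduli of the coefficients of $\pi^*\Phi$ and of their first derivatives. This norm is equivalent to the one given by a finite atlas. H\"older continuity on $\Cpk$ refers to the distance
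$$\dist_1(R,R'):=\sup\{|\la R-R',\Phi\ra|:\ \|\Phi\|_{\mathscr C^1}\leq1\}.$$
Using $\mathscr C^\alpha$ for another $\alpha>0$ only changes the exponent \cite[Lemma 2.1.2]{DS09}.

\subsection{The potential of one map}
For a tuple $G$ of homogeneous polynomials of degree $d$, put $\|G\|:=\max_{|z|=1}|G(z)|$. Represent $f\in\pN$ by a tuple $\hat f$ with $\|\hat f\|=1$, and set
$$\eta(f):=\min_{|z|=1}|\hat f(z)|,\qquad \ell(f):=-\log\eta(f)\in[0,+\infty].$$
Thus $\ell(f)$ is finite exactly when $f\in\Hd$. In that case $u_f:=d^{-1}\log|\hat f(z)|-\log|z|$ is a smooth function on $\pk$, and
\begin{equation}\label{one}
d^{-1}f^*\omega=\omega+dd^cu_f,\qquad |u_f|\leq\ell(f).
\end{equation}

\begin{lem}\label{dist}
The function $\ell+\log\dist(\cdot,\M)$ is bounded on $\Hd$.
\end{lem}

\begin{proof}
If $G$ vanishes at a unit vector $a$, then $\|\hat f-G\|\geq|\hat f(a)|\geq\eta(f)$. Equality holds for $G(z)=\hat f(z)-\la z,a\ra^d\hat f(a)$, where $a$ minimizes $|\hat f|$ on the sphere. So $\eta(f)$ is the distance from $\hat f$ to the cone over $\M$. All norms on the space of tuples are equivalent, so this distance is comparable to $\dist(f,\M)$.
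\end{proof}

\section{Random Green currents}

We first work with a fixed sequence $\lambda=(f_n)$ and write $F_n$ for $F_{\lambda,n}$. Define
$$\A:=\Big\{\lambda\in\Omega:\ \sum_{n\geq0}d^{-n}\ell(f_n)<\infty\Big\}.$$
This is a Borel subset of $\Hd^{\mathbb N}$, and $\theta(\A)=\A$.

\begin{thm}\label{main}
For $\lambda\in\A$ and $1\leq p\leq k$, the forms $d^{-pn}F_n^*\omega^p$ converge to a current $T_p(\lambda)\in\Cp$ that has continuous super-potentials and satisfies \eqref{inv}.
\end{thm}

\begin{proof}
Put $\omega_n:=d^{-n}F_n^*\omega$ and $v_n:=d^{-n}u_{f_n}\circ F_n$. By \eqref{one}, we have $\omega_{n+1}-\omega_n=dd^cv_n$ and $|v_n|\leq d^{-n}\ell(f_n)$. Factoring a difference of $p$-th powers gives
$$\omega_{n+1}^p-\omega_n^p=dd^cV_n,\qquad\text{where}\quad V_n:=v_n\sum_{i=0}^{p-1}\omega_{n+1}^i\wedge\omega_n^{p-1-i}.$$
The forms $\omega_n$ are smooth, positive, closed and cohomologous to $\omega$. So for any $R\in\Cpk$, each $R\wedge\omega_{n+1}^i\wedge\omega_n^{p-1-i}$ is a probability measure, and
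\begin{equation}\label{small}
|\la R,V_n\ra|\leq p\,d^{-n}\ell(f_n).
\end{equation}
Hence the series
\begin{equation}\label{series}
W(R):=\sum_{n\geq0}\la R-\ompk,V_n\ra
\end{equation}
converges uniformly on $\Cpk$ to a continuous function.

Let $\Phi$ be a smooth real $(k-p,k-p)$ form such that $R:=\ompk+dd^c\Phi$ is positive, and so belongs to $\Cpk$. By Stokes' formula,
$$\la\omega_n^p-\omega^p,\Phi\ra=\sum_{j<n}\la dd^cV_j,\Phi\ra=\sum_{j<n}\la R-\ompk,V_j\ra\longrightarrow W(R).$$
Every smooth real $(k-p,k-p)$ form has a nonzero multiple of this kind. Therefore $\omega_n^p$ converges to some $T_p(\lambda)\in\Cp$. The choice $\Phi=U_R$ shows that $\U_{T_p(\lambda)}=W$ on smooth forms, and hence on all of $\Cpk$ by \S\ref{sp}.

Finally, $f_0^*(d^{-pn}F_{\theta\lambda,n}^*\omega^p)=d^p\omega_{n+1}^p$. Letting $n\to\infty$ gives \eqref{inv}.
\end{proof}

\begin{thm}\label{holder}
Let $\lambda\in\Hd^{\mathbb N}$ satisfy $L:=\limsup_n\frac1n\sum_{j<n}\ell(f_j)<\infty$. Then $\lambda\in\A$, and $\U_{T_p(\lambda)}$ is H\"older continuous with an exponent that depends only on $k$, $d$ and $L$.
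\end{thm}

The proof needs one derivative estimate.

\begin{lem}\label{chain}
There is $C=C(k,d)\geq1$ such that, with $K(f):=C\eta(f)^{-2k-1}$, every $f\in\Hd$ and every smooth form $\Phi$ satisfy
$$\|u_f\|_{\mathscr C^1}\leq K(f),\qquad \|f^*\Phi\|_{\mathscr C^1}\leq K(f)\|\Phi\|_{\mathscr C^1}.$$
\end{lem}

\begin{proof}
On the unit sphere we have $\eta(f)\leq|\hat f|\leq1$. Since $\|\hat f\|=1$, the first and second derivatives of $\hat f$ are bounded there in terms of $k$ and $d$. The first estimate now follows from the formula for $u_f$.

Let $\Phi$ have degree $r\leq2k$. The form $\pi^*\Phi$ is invariant under dilations, so its coefficients are homogeneous of degree $-r$ and their first derivatives are homogeneous of degree $-r-1$. On the shell $\eta(f)\leq|w|\leq1$ they are all bounded by $\eta(f)^{-2k-1}\|\Phi\|_{\mathscr C^1}$. The second estimate follows by applying the chain rule to $\pi^*f^*\Phi=\hat f^*\pi^*\Phi$.
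\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}]
Since $\ell\geq0$, the hypothesis gives $\ell(f_n)=O(n)$, so $\lambda\in\A$. It also gives
$$K(f_0)\cdots K(f_n)=O(B^n),\qquad B:=Ce^{(2k+1)(L+1)}.$$
By Lemma \ref{chain}, the $\mathscr C^1$ norms of $v_n$, $\omega_n$ and $\omega_{n+1}$ are $O(B^n)$. Each term of $V_n$ is a product of $p\leq k$ such factors, so $\|V_n\|_{\mathscr C^1}=O(B^{kn})$.

Let $R,R'\in\Cpk$ and $\delta:=\dist_1(R,R')$. Combining the last bound with \eqref{small}, we get for $0<\beta<1$
$$|\la R-R',V_n\ra|\leq C_\lambda\min\{(n+1)d^{-n},\,B^{kn}\delta\}\leq C_\lambda(n+1)\big(d^{\beta-1}B^{k\beta}\big)^n\delta^\beta .$$
The right side is summable in $n$ when $\beta<\log d/\log(dB^k)$. For such $\beta$, formula \eqref{series} gives $|W(R)-W(R')|\leq C'_\lambda\,\delta^\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th}]
By Lemma \ref{dist}, condition \eqref{loglog} says that $\log(1+\ell)\in L^1(m)$. Hence $\sum_nm\{\ell>d^{n/2}\}<\infty$. By the Borel--Cantelli lemma, almost surely $\ell(f_n)\leq d^{n/2}$ for all large $n$. So $\Prob(\A)=1$, and Theorem \ref{main} applies.

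If $\log\dist(\cdot,\M)\in L^1(m)$, then $\ell\in L^1(m)$. By the strong law of large numbers, Theorem \ref{holder} applies almost surely, with $L=\int\ell\,dm$.
\end{proof}

In \cite[Theorem 3.1]{B1} the initial form $\omega^p$ is also allowed to vary with $n$. This extension is not needed above, but it holds on the same set $\A$.

\begin{cor}
Let $\lambda\in\A$, and let $S_n\in\Cp$ have super-potentials whose supremum norms are $o(d^n)$. Then $d^{-pn}F_n^*S_n\to T_p(\lambda)$.
\end{cor}

\begin{proof}
Write $\osc\U_S$ for the oscillation of $\U_S$ over the smooth forms in $\Cpk$. Take $\Phi$ and $R=\ompk+dd^c\Phi$ as in the proof of Theorem \ref{main}. It suffices to show that every $S\in\Cp$ satisfies
\begin{equation}\label{osc}
|\la d^{-pn}F_n^*(S-\omega^p),\Phi\ra|\leq d^{-n}\osc\U_S .
\end{equation}

Suppose first that $S=\omega^p+dd^cU$ with $U$ smooth. Then $\U_S(R')=\la R'-\ompk,U\ra$ for smooth $R'$. By density, $|\la R'-R'',U\ra|\leq\osc\U_S$ for all $R',R''\in\Cpk$. The operator $\Lambda:=d^{-(p-1)n}(F_n)_*$ maps $\Cpk$ to itself, and the left side of \eqref{osc} equals $d^{-n}|\la\Lambda R-\Lambda\ompk,U\ra|$. This proves \eqref{osc} for smooth $S$.

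For general $S$, average the currents $\gamma^*S$ against smooth probability densities on the unitary group $\mathrm U(k+1)$ that concentrate at the identity. The group acts transitively, so the averages are smooth forms in $\Cp$, and they converge to $S$. Since $\gamma$ preserves $\omega$, we have $\U_{\gamma^*S}(R')=\U_S(\gamma_*R')$ for smooth $R'$. Hence averaging does not increase the oscillation, and \eqref{osc} follows from the continuity of $F_n^*$.
\end{proof}

\section{Divergence without the moment condition}

The hypothesis of Theorem \ref{counter} holds, for example, when $\xi$ is symmetric and $\Prob(|\xi|>t)=1/\log t$ for $t\geq e$. On the unit sphere, the maximum and minimum of $|(e^\xi z_0^d,z_1^d,\dots,z_k^d)|$ are comparable to $\max(e^\xi,1)$ and $\min(e^\xi,1)$. So $\ell=|\xi|+O(1)$, and Lemma \ref{dist} gives the estimate on $\dist(\cdot,\M)$ stated in the introduction.

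We shall use the continuity theorem of Bedford and Taylor \cite{BT}: if continuous plurisubharmonic functions $G_n$ converge locally uniformly to $G$, then $(dd^cG_n)^p\to(dd^cG)^p$ weakly.

\begin{proof}[Proof of Theorem \ref{counter}]
Let $\xi_j$ be the parameter of $f_j$, and put $s_n:=\sum_{j<n}d^{-j-1}\xi_j$. By induction,
$$F_n[z]=[(e^{s_n}z_0)^{d^n}:z_1^{d^n}:\dots:z_k^{d^n}].$$
Hence $\omega_n=d^{-n}F_n^*\omega$ satisfies $\pi^*\omega_n=dd^cG_n$, where, uniformly in $z$,
$$G_n(z)=\log\max\{e^{s_n}|z_0|,|z_1|,\dots,|z_k|\}+O(d^{-n}).$$

The moment assumption gives $\sum_j\Prob(|\xi_j|>d^{2j})=\infty$. By the second Borel--Cantelli lemma, almost surely $|s_{j+1}-s_j|>d^{j-1}$ for infinitely many $j$, so $(s_n)$ is unbounded. The tail events $\{\sup s_n=+\infty\}$ and $\{\inf s_n=-\infty\}$ have the same probability, by symmetry. By Kolmogorov's zero-one law, both have probability one. Fix a sequence in both events, and suppose that $\omega_n^p$ converges to a current $T$. Then $T$ has mass one.

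Along a subsequence with $s_n\to+\infty$, the functions $G_n-s_n$ converge locally uniformly on $\{z_0\neq0\}$ to the pluriharmonic function $\log|z_0|$. So $T$ vanishes outside the hyperplane $H:=\{z_0=0\}$.

Along a subsequence with $s_n\to-\infty$, the functions $G_n$ converge to $\log\max_{i\geq1}|z_i|$, locally uniformly where $(z_1,\dots,z_k)\neq0$. This limit does not involve $z_0$. So, away from the point $[1:0:\dots:0]$, the current $T$ is invariant under the automorphisms that replace $z_0$ by $z_0+z_i$, for $1\leq i\leq k$. Each point of $H$ is moved off $H$ by one of these automorphisms. Hence $T$ also vanishes near $H$. Thus $T=0$, a contradiction.
\end{proof}

\begin{thebibliography}{BCSS}

\bibitem[B1]{B1} T.~Bayraktar, \emph{Ergodic properties of random holomorphic endomorphisms of $\mathbb P^k$}, arXiv:1305.6342; Int. Math. Res. Not. IMRN (2015). Statements and numbering refer to the arXiv text.

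\bibitem[B2]{B2} T.~Bayraktar, \emph{Corrigendum to: Ergodic properties of random holomorphic endomorphisms of $\mathbb P^k$}, Int. Math. Res. Not. IMRN (2015).

\bibitem[B3]{B3} T.~Bayraktar, \emph{Almost sure invariance principle for non-autonomous holomorphic dynamics in $\mathbb P^k$}, arXiv:1702.07055.

\bibitem[BT]{BT} E.~Bedford and B.~A.~Taylor, \emph{The Dirichlet problem for a complex Monge--Amp\`ere equation}, Invent. Math. \textbf{37} (1976), 1--44.

\bibitem[BCSS]{BCSS} L.~Blum, F.~Cucker, M.~Shub and S.~Smale, \emph{Complexity and real computation}, Springer, 1998.

\bibitem[CD]{CD} S.~Cantat and R.~Dujardin, \emph{Random dynamics on real and complex projective surfaces}, arXiv:2006.04394.

\bibitem[dT]{dT} H.~de Th\'elin, \emph{Endomorphismes al\'eatoires dans les espaces projectifs I}, arXiv:1205.1601.

\bibitem[DN]{DN} T.-C.~Dinh and V.-A.~Nguy\^en, \emph{Characterization of Monge--Amp\`ere measures with H\"older continuous potentials}, arXiv:1204.4883.

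\bibitem[DS07]{DS07} T.-C.~Dinh and N.~Sibony, \emph{Pull-back of currents by holomorphic maps}, Manuscripta Math. \textbf{123} (2007), 357--371.

\bibitem[DS09]{DS09} T.-C.~Dinh and N.~Sibony, \emph{Super-potentials of positive closed currents, intersection theory and dynamics}, Acta Math. \textbf{203} (2009), 1--82.

\bibitem[DS10]{DS10} T.-C.~Dinh and N.~Sibony, \emph{Super-potentials for currents on compact K\"ahler manifolds and dynamics of automorphisms}, J. Algebraic Geom. \textbf{19} (2010), 473--529.

\bibitem[FS]{FS} J.~E.~Forn\ae ss and N.~Sibony, \emph{Complex dynamics in higher dimension II}, in Modern methods in complex analysis, Ann. of Math. Stud. \textbf{137}, Princeton Univ. Press, 1995, 135--182.

\bibitem[FW]{FW} J.~E.~Forn\ae ss and B.~Weickert, \emph{Random iteration in $\mathbb P^k$}, Ergodic Theory Dynam. Systems \textbf{20} (2000), 1091--1109.

\bibitem[HP]{HP} J.~H.~Hubbard and P.~Papadopol, \emph{Superattractive fixed points in $\mathbb C^n$}, Indiana Univ. Math. J. \textbf{43} (1994), 321--365.

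\bibitem[Pe]{Pe} H.~Peters, \emph{Non-autonomous dynamics in $\mathbb P^k$}, Ergodic Theory Dynam. Systems \textbf{25} (2005), 1295--1304.

\end{thebibliography}

\end{document}
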